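\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[paper=a4paper,left=1.2in,right=1.2in,top=1.2in,bottom=1.2in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\p}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rad}{\mathcal{R}_n}
\newcommand{\e}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{center}
\begin{large}
DOMINATION PRINCIPLES FOR MARTINGALES:\\ CONTRACTION, SUDAKOV MINORATION AND TAILS
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{footnotesize}
\begin{center}
\parbox{0.8\textwidth}{\noindent\textbf{Abstract.}
Rakhlin, Sridharan and Tewari asked whether the Ledoux--Talagrand contraction principle holds for martingales with a constant independent of the number $n$ of summands. We show that it does not, and that the best constant is $(\log n)^{1+o(1)}$. This rules out a majorising measure theorem for martingales. Sudakov's minoration, on the other hand, is shown to extend with no loss. We also carry the theorem of Bednorz and Tkocz on superstrong domination over to martingales in spaces with the decoupling property. There the sharp loss is an iterated logarithm of the tail probability.}
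\end{center}
\end{footnotesize}

\section{Introduction}

A domination principle turns a comparison of summands into a comparison of sums. Two such principles hold for independent symmetric summands in every Banach space. The first concerns tails. Following Kwapie\'n and Woyczy\'nski \cite{KW}, say that $X$ is \emph{$(\kappa,\lambda)$-dominated} by $Y$, where $\kappa,\lambda\geq1$, if $\p{\|X\|>1}\leq\kappa\p{\lambda\|Y\|>1}$ for every continuous norm. Bednorz and Tkocz \cite{BT} proved that if this holds for each pair $X_k,Y_k$, then $\sum X_k$ is $(16\lceil\kappa\rceil,2\lceil\kappa\rceil\lambda)$-dominated by $\sum Y_k$. The second is the contraction principle of Ledoux and Talagrand \cite[Theorem 4.12]{LT}: for independent random signs $\e_k$, a bounded set $T\subset\R^n$ and $1$-Lipschitz functions $\phi_k$,
\[
\E\sup_{t\in T}\sum\e_k\phi_k(t_k)\leq\E\sup_{t\in T}\sum\e_kt_k .
\]
The purpose of this paper is to determine what becomes of these principles when the summands are martingale differences.

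We start with contraction. Let $\F$ be a uniformly bounded class of real functions on a set $\X$. A sequence $x_1,\ldots,x_n$ in $\X$ is \emph{predictable} if $x_k$ is a function of $\e_1,\ldots,\e_{k-1}$. Put
\[
\Rad(\F)=\sup_{x\text{ predictable}}\ \E\sup_{f\in\F}\sum_{k=1}^n\e_kf(x_k).
\]
This is the \emph{sequential Rademacher complexity} of Rakhlin, Sridharan and Tewari \cite{RST1,RST2}. It governs uniform laws of large numbers for martingales and the minimax regret in online learning. If $\X$ is the unit ball of a Banach space and $\F$ is the dual ball, it is the largest expected norm of an $n$-step dyadic martingale with increments in $\X$. The supremum over $x$ is needed for a meaningful comparison, since already sign changes can greatly increase the norm of a single martingale in $c_0$.

Let $C_n$ be the least constant such that $\Rad(\G)\leq C_n\Rad(\F)$ whenever
\[
\G=\{x\mapsto\phi_x(f(x)):\ f\in\F\},\qquad \phi_x\colon\R\to\R\ \text{$1$-Lipschitz},\quad\phi_x(0)=0.
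\]
Rakhlin, Sridharan and Tewari proved such an inequality, for suitably normalised classes, with a factor of order $\log^{3/2}n$, and asked whether this factor can be removed \cite{RST1}. Block, Dagan and Rakhlin \cite{BDR} developed generic chaining in this setting and removed the factor under additional assumptions on the complexity of the class. We are not aware of an earlier unbounded lower bound on $C_n$. Our main result answers the question in the negative and identifies the correct power of the logarithm.

\begin{theorem}\label{thm:main}
There is a universal constant $c>0$ such that for all sufficiently large $n$,
\[
\frac{c\log n}{(\log\log n)^{3/2}}\leq C_n\leq 54+15\log_2n.
\]
The lower bound is witnessed by a finite class and a single function $\phi$ not depending on $x$.
\end{theorem}

We do not know whether the factor $(\log\log n)^{3/2}$ is needed. The failure of contraction is not confined to artificial classes: Section \ref{sec:hilbert} shows that a factor $\sqrt{\log n}$ is lost for linear functionals on the Euclidean ball and $\phi(t)=|t|$. Behind the lower bound is a tree of hidden signs. A gain on one level of the tree discloses these signs and thereby prevents a gain on the coarser levels. The contraction erases the signs, and then the gains on all levels add up.

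For independent summands, expected suprema are characterised by chaining (Talagrand \cite{Tal} for Gaussian sums, Bednorz and Lata\l a \cite{BL} for random signs). Theorem \ref{thm:main} excludes a metric characterisation of this kind for martingales. Indeed, let $\gamma_n$ be any functional such that $\Rad\leq\gamma_n$ and $\gamma_n(\phi\circ\F)\leq\gamma_n(\F)$ for $1$-Lipschitz $\phi$. Bounds built from sequential covering numbers, or from the majorising measures of \cite{BDR}, have this form, because $\phi$ maps balls into balls. For the class in Theorem \ref{thm:main},
\[
\gamma_n(\F)\geq\Rad(\phi\circ\F)\geq(\log n)^{1-o(1)}\,\Rad(\F).
\]
At each single scale, however, nothing is lost. This is our second result.

\begin{theorem}\label{thm:sud}
Let $R=\Rad(\F)$. There are functions $h_k\colon\X^k\times\{-1,1\}^{k-1}\to\R$ with the following property. Let $f\in\F$, $x_1,\ldots,x_n\in\X$ and $\delta>0$. If $s$ is uniform on $\{-1,1\}^n$, then the errors $e_k=f(x_k)-h_k(x_1,\ldots,x_k,s_1,\ldots,s_{k-1})$ satisfy
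\[
\p{\sum_{k=1}^n\min\{e_k^2,\delta|e_k|\}\leq2\delta R}\geq\frac14e^{-2R/\delta}.
\]
\end{theorem}

In the language of \cite{BDR}, for every $\eta>0$ the class has a fractional sequential cover by translates of $\eta B_2^n+2RB_1^n$ of size at most $4\exp(4R^2/\eta^2)$. This is the form that Sudakov's minoration takes for independent signs (see \cite[Section 4.5]{LT}).

We turn to tails. Let $X_1,\ldots,X_n$ take values in a separable Banach space $E$ and be adapted to a filtration $(\A_k)_{k=0}^n$. Write $\mu_k$ for the conditional law of $X_k$ given $\A_{k-1}$. The \emph{decoupled} sequence $(X_k')$ is conditionally independent given $\A_n$, with conditional laws $\mu_k$. The space $E$ has the \emph{decoupling property} with constant $D\geq1$ if $\E\|\sum X_k\|\leq D\,\E\|\sum X_k'\|$ for all bounded adapted sequences. All UMD spaces have it, and so does $L_1$ (see \cite{CV}).

For real variables, moments of the two sums were compared by Hitczenko \cite{Hit} and Laplace transforms by de la Pe\~na \cite{dlP}. An example of Talagrand, presented in \cite{HM}, shows that their tails do not compare. Tail estimates for tangent processes in UMD spaces were recently studied in \cite{BY}. Our third result gives the sharp substitute for the theorem of \cite{BT}.

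\begin{theorem}\label{thm:tail}
Let $E$ have the decoupling property with constant $D$ and let the $\mu_k$ be symmetric. Let $Y_1,\ldots,Y_n$ be conditionally independent and symmetric given $\A_n$. Suppose that almost surely each $\mu_k$ is $(\kappa,\lambda)$-dominated by the conditional law of $Y_k$. Then for $t>0$ and every integer $r\geq1$,
\[
\p{\max_{l\leq n}\Big\|\sum_{k\leq l}X_k\Big\|>128D\kappa\lambda rt}\leq1216\,\kappa\,\p{\Big\|\sum_{k\leq n}Y_k\Big\|>t}^{1-2^{-r}}.
\]
Conversely, if $\p{|\sum X_k|>Rt}\leq C\,\p{|\sum X_k'|>t}^{1-\epsilon}$ for some constants $R,C\geq1$, $\epsilon\in[0,1)$, all $t>0$ and all real dyadic martingale differences, then $\epsilon\geq2^{-4R-1}$.
\end{theorem}

If $\alpha=\p{\|\sum Y_k\|>t}$ and $2^r\geq\log(1/\alpha)$, the right hand side is at most a constant times $\kappa\alpha$. Thus domination passes to martingales at the cost of a dilation of order $\log\log(1/\alpha)$. The example in Section \ref{sec:sharp} shows that this order is optimal.

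\section{Auxiliary results}

We list the standard facts used below. Khinchin's inequality with Szarek's constant \cite{Sz} gives
\begin{equation}\label{eq:kh}
\E\Big(\sum a_k\e_k\Big)_+=\frac12\E\Big|\sum a_k\e_k\Big|\geq\Big(\frac18\sum a_k^2\Big)^{1/2}.
\end{equation}

Let $a_1,\ldots,a_n\in\{-1,0,1\}$ be predictable, and let $N$ be the (random) number of nonzero $a_k$. Then for $b>0$,
\begin{equation}\label{eq:dev}
\p{\max_{t\leq n}\Big|\sum_{k\leq t}\e_ka_k\Big|>\sqrt{2bN}}\leq2ne^{-b}.
\end{equation}
To see this, list the nonzero terms in order and continue with fresh signs. The result is a sequence of independent signs, and Hoeffding's inequality applies to each of its first $n$ partial sums.

We write $H(Q|P)$ for relative entropy. For bounded $W$, the Gibbs variational inequality reads
\begin{equation}\label{eq:gibbs}
\E_QW\leq H(Q|P)+\log\E_Pe^W.
\end{equation}
Taking $W=\1_A\log(1/P(A))$ gives
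\begin{equation}\label{eq:set}
Q(A)\log(1/P(A))\leq H(Q|P)+\log2.
\end{equation}

We shall use the function $\ell(t)=\min\{t^2,|t|\}$, which is nondecreasing in $|t|$ and satisfies
\begin{equation}\label{eq:ell}
\log\cosh t\leq\ell(t),\qquad|t|\leq1+\ell(t),\qquad\ell(t+u)\leq4(\ell(t)+\ell(u)).
\end{equation}

Finally, an adapted sequence and its decoupled version satisfy (\cite[Theorem 5.2.1]{KW})
\begin{equation}\label{eq:max}
\p{\max\|X_k\|>t}\leq2\,\p{\max\|X_k'\|>t}.
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

The first two subsections prove the upper bound. The third contains the Euclidean example, and the last two prove the lower bound.

\subsection{A predictor and a change of measure}

Put $R=\Rad(\F)$, and let $P$ be the uniform measure on $\{-1,1\}^n$. The first lemma is the usual backward induction of prediction theory (see \cite{Cov,RSS}).

\begin{lemma}\label{lm:pred}
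There are functions $h_k=h_k(x_1,\ldots,x_k,s_1,\ldots,s_{k-1})$ such that
\[
\sum_{k=1}^ns_k(f(x_k)-h_k)\leq R\qquad\text{for all }f\in\F,\ x\in\X^n,\ s\in\{-1,1\}^n.
\]
\end{lemma}
\begin{proof}
Identify $x\in\X$ with the function $f\mapsto f(x)$ on $\F$. For bounded $y\colon\F\to\R$ define
\[
\Phi_n(y)=\sup_{f\in\F}y(f),\qquad\Phi_{k-1}(y)=\sup_{x\in\X}\frac{\Phi_k(y+x)+\Phi_k(y-x)}2.
\]
Then $\Phi_0(0)=R$. Let $y_k=\sum_{i\leq k}s_ix_i$ and $h_k=\frac12\big(\Phi_k(y_{k-1}+x_k)-\Phi_k(y_{k-1}-x_k)\big)$. For both values of $s_k$,
\[
\Phi_k(y_k)-s_kh_k=\frac{\Phi_k(y_{k-1}+x_k)+\Phi_k(y_{k-1}-x_k)}2\leq\Phi_{k-1}(y_{k-1}).
\]
Summing over $k$ completes the proof.
\end{proof}

We now feed this predictor with random signs biased towards its own error.

\begin{lemma}\label{lm:tilt}
For $f\in\F$, $x\in\X^n$ and $\delta>0$ there is a law $Q=Q_{f,x,\delta}$ of $s\in\{-1,1\}^n$ such that
\[
H(Q|P)\leq\E_Q\sum_k\ell\Big(\frac{f(x_k)-h_k}\delta\Big)\leq\frac R\delta.
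\]
\end{lemma}
\begin{proof}
Let $t_k=(f(x_k)-h_k)/\delta$, and let $m_k$ be the point of $[-1,1]$ nearest to $t_k$. Both are functions of $s_1,\ldots,s_{k-1}$, so we can define $Q$ by $\E_Q(s_k|s_1,\ldots,s_{k-1})=m_k$. Since $m_kt_k=\ell(t_k)$, taking expectations in Lemma \ref{lm:pred} gives the second inequality. A sign with mean $m$ has entropy at most $m^2$ relative to a fair sign. As $m_k^2\leq\ell(t_k)$, the chain rule gives the first inequality.
\end{proof}

\subsection{The upper bound}

We use chaining with relative entropy in place of cardinality, in the spirit of \cite{AAV,Liu}. For $f,f_0\in\F$ and any $x\in\X^n$, applying \eqref{eq:kh} to the class $\{f,f_0\}$ gives
\begin{equation}\label{eq:diam}
\sum_k(f(x_k)-f_0(x_k))^2\leq8R^2.
\end{equation}
In particular we can assume that $R>0$. Fix $f_0\in\F$, a predictable sequence $x$, and an arbitrary choice $f^*=f^*(\e)\in\F$. Write $\phi_k=\phi_{x_k}$. It suffices to bound $\E\sum\e_k\phi_k(f^*(x_k))$.

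Let $J=\lceil\log_2n\rceil$ and $\delta_j=2^{-j}R$ for $0\leq j\leq J$. Given $\e$, draw $s^0,\ldots,s^J$ independently, $s^j$ having law $Q_{f^*,x,\delta_j}$. Put
\[
h_k^j=h_k(x_1,\ldots,x_k,s_1^j,\ldots,s_{k-1}^j),\qquad e_k^j=f^*(x_k)-h_k^j.
\]
By Lemma \ref{lm:tilt}, $\E\sum_k\ell(e_k^j/\delta_j)\leq2^j$.

Suppose that $a_k$ is a function of $s^{j-1},s^j$ and $\e_1,\ldots,\e_{k-1}$. Under the \emph{uniform} law of $(\e,s^{j-1},s^j)$, the exponential of $\sum_k(\e_ka_k/\delta-\ell(a_k/\delta))$ has mean at most $1$, by \eqref{eq:ell}. Hence \eqref{eq:gibbs} gives
\begin{equation}\label{eq:link}
\E\sum_k\e_ka_k\leq\delta\Big(H+\E\sum_k\ell(a_k/\delta)\Big),
\end{equation}
where $H\leq2^{j-1}+2^j$ is the entropy of the actual law relative to the uniform one. If $a_k$ depends only on $s^0$ and $\e_1,\ldots,\e_{k-1}$, the same holds with $H\leq1$.

For $1\leq j\leq J$ take $a_k=\phi_k(h_k^j)-\phi_k(h_k^{j-1})$ and $\delta=\delta_{j-1}$. Since $|a_k|\leq|e_k^j|+|e_k^{j-1}|$, inequalities \eqref{eq:ell} and \eqref{eq:link} yield
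\[
\E\sum_k\e_k\big(\phi_k(h_k^j)-\phi_k(h_k^{j-1})\big)\leq5\delta_{j-1}(2^{j-1}+2^j)=15R.
\]
Next take $a_k=\phi_k(h_k^0)-\phi_k(f_0(x_k))$ and $\delta=R$. Using \eqref{eq:diam} and $\E\sum\e_k\phi_k(f_0(x_k))=0$, we get
\[
\E\sum_k\e_k\phi_k(h_k^0)\leq R\big(1+4(1+8)\big)=37R.
\]
Lastly, \eqref{eq:ell} gives $\E\sum|e_k^J|\leq\delta_J(n+2^J)\leq2R$. Adding these bounds, we obtain $\Rad(\G)\leq(39+15J)R$, as required.

\subsection{The Euclidean ball}\label{sec:hilbert}

Let $d=2^m$ and $n=md$. Let $\X$ be the unit ball of $\R^d$ and $\F=\{\langle w,\cdot\rangle:w\in\X\}$. By orthogonality, $\Rad(\F)\leq\sqrt n$.

We attach a unit vector $a_B$ to each dyadic block $B\subset\{1,\ldots,d\}$, in order of increasing size. Singletons receive the basis vectors. If $B$ has halves $B',B''$, play $x=(a_{B'}+a_{B''})/\sqrt2$ for $|B|$ steps, and let $Y_B$ be the sum of the signs in these steps. Put $a_B=(a_{B'}\pm a_{B''})/\sqrt2$, with the plus sign exactly when $Y_B>0$.

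The final vector $w=a_{\{1,\ldots,d\}}$ restricts to $\pm\sqrt{|B|/d}\,a_B$ on $B$. In the steps devoted to $B$ we therefore have $|\langle w,x\rangle|=\sqrt{|B|/d}\,\1_{\{Y_B>0\}}$. By \eqref{eq:kh},
\[
\Rad(|\F|)\geq\sum_{|B|\geq2}\frac{|B|}{\sqrt{8d}}=\sqrt{mn/8}.
\]
Here the $m$ levels compete for time. To gain a factor close to $m$ rather than $\sqrt m$, we shall use all levels in every step.

\subsection{The class and its contraction}

Let $n$ be large, $K=\lceil(\log n)^4\rceil$ and $m=\lfloor\log n/\log K\rfloor$. Consider the tree of words over $\{1,\ldots,K\}$ of length at most $m$. We write $|v|$ for the length of $v$ and $\hat v$ for its parent. The word ``below'' means strictly below. Let $\mathcal D(w)$ be the set of vertices lying at least two levels below $w$.

A vertex $v=(v_1,\ldots,v_j)$ is \emph{active} if $j\geq2$ and $v_{j-1}<K$. In this case put
\[
v^+=(v_1,\ldots,v_{j-2},v_{j-1}+1,v_j).
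\]
For a leaf $u$, let $V(u)$ be the set of active $v$ such that $u$ lies at or below $v^+$. This set contains at most one vertex of each level.

The functions in our class are indexed by the assignments $\sigma$ of signs to all vertices. The \emph{relative signs} of $\sigma$ are $r_v(\sigma)=\sigma_v\sigma_{\hat v}$. A point of $\X$ is a pair $(u,\rho)$, where $u$ is a leaf and $\rho$ assigns signs to the vertices other than the root. One should think of $\rho$ as a guess of $r(\sigma)$. Define
\[
z_v^\sigma(u,\rho)=\frac{\sigma_v+\sigma_{\hat v}}2\,\1_{\{v\in V(u)\}}\1_{\{\rho=r(\sigma)\text{ on }\mathcal D(\hat v)\}}\in\{-1,0,1\},
\]
\[
f_\sigma=\sum_vK^{-|v|/2}z_v^\sigma,\qquad g_\sigma=\sum_vK^{-|v|/2}|z_v^\sigma|,
\]
where the sums omit the root. Let $\F=\{f_\sigma\}$ and $\G=\{g_\sigma\}$.

The map $\sum_jK^{-j/2}z_j\mapsto\sum_jK^{-j/2}|z_j|$, where $z\in\{-1,0,1\}^m$, is well defined and $4$-Lipschitz. Indeed, $K\geq16$, so if $z$ and $z'$ first differ at $j$, then the arguments differ by at least $\frac13K^{-j/2}$ and the values by at most $\frac43K^{-j/2}$. Extending this map to $\R$ and dividing by $4$, we obtain a $1$-Lipschitz function $\phi$ with $\phi(0)=0$ and $\phi\circ f_\sigma=g_\sigma/4$. The lower bound in Theorem \ref{thm:main} therefore follows from the next two lemmas.

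\begin{lemma}\label{lm:big}
We have $\Rad(\G)\geq(m-1)\sqrt n/8$.
\end{lemma}

\begin{lemma}\label{lm:small}
We have $\Rad(\F)\leq C\sqrt{n\log K}$ with a universal constant $C$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lm:big}]
Let $L=\lfloor n/K^m\rfloor$, so that $n/2\leq LK^m\leq n$. By Jensen's inequality, $\Rad$ is nondecreasing in $n$, so it is enough to use $LK^m$ steps. Let $u_k$ run through the leaves in lexicographic order, each leaf being repeated $L$ times.

For active $v$, let $Y_v$ be the sum of the $\e_k$ over the $LK^{m-|v|}$ steps with $v\in V(u_k)$. Put $r_v=1$ if $Y_v>0$ and $r_v=-1$ otherwise. For inactive $v$ put $r_v=1$. Choose $\sigma$ with these relative signs. Let $\rho_k(v)=r_v$ if all steps with $v\in V(u_i)$ precede step $k$, and $\rho_k(v)=1$ otherwise. Then $x_k=(u_k,\rho_k)$ is predictable.

Suppose that $v\in V(u_k)$ and that $w\in\mathcal D(\hat v)$ is active. Then $w^+$ lies below $\hat v$, whereas $u_k$ lies below the next sibling of $\hat v$. Hence all steps defining $Y_w$ precede step $k$. It follows that $\rho_k=r(\sigma)$ on $\mathcal D(\hat v)$, and so $|z_v^\sigma(x_k)|=\1_{\{Y_v>0\}}$. Consequently
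\[
\sum_k\e_kg_\sigma(x_k)=\sum_{v\text{ active}}K^{-|v|/2}(Y_v)_+.
\]
Each level $j=2,\ldots,m$ has at least $K^j/2$ active vertices. By \eqref{eq:kh}, its contribution to the expectation is at least $\frac12\sqrt{LK^m/8}\geq\sqrt n/8$.
\end{proof}

\subsection{Proof of Lemma \ref{lm:small}}

Fix any predictable sequence $x_k=(u_k,\rho_k)$. Define the random counts
\[
N_v=\#\{k:v\in V(u_k)\},\qquad N_{w,i}=\sum_{v\text{ below }w,\ |v|=i}N_v.
\]
On every level, the numbers $N_v$ add up to at most $n$. The gain collected below $w$ up to time $t$ is
\[
\Gamma_w^\sigma(t)=\sum_{k\leq t}\e_k\sum_{v\text{ below }w}K^{-|v|/2}z_v^\sigma(x_k).
\]
It depends only on the signs of $\sigma$ at and below $w$, and it changes sign when all of these are flipped. We need to bound $\Gamma_w^\sigma(n)$ for the root $w$, uniformly in $\sigma$.

\medskip
\noindent\emph{Step 1: a maximal function.} Equip the leaves with the uniform probability measure, and write $\int_v$ for the integral over the leaves at or below $v$. For a leaf $u$, let $M(u)$ be the maximum of $K^{|v|}N_v$ over the vertices $v$ on the path from the root to $u$. Then
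\begin{equation}\label{eq:M}
K^{-|v|/2}\sqrt{N_v}\leq\int_v\sqrt M\qquad\text{and}\qquad\int\sqrt M\leq2\sqrt{3n}.
\end{equation}
The first inequality is immediate. For the second, let $\nu(w)$ be the number of $k$ with $u_k$ at or below $w$. Thus $N_v=\nu(v^+)$ for active $v$, and $N_v=0$ otherwise. Given $\lambda>0$, consider the highest vertices $w$ with $K^{|w|}\nu(w)>\lambda$. Their subtrees are disjoint, so their leaves have total measure at most $n/\lambda$.

If $K^{|v|}N_v>\lambda$, then $v^+$ lies at or below one of these $w$. According as $|w|\leq|v|-2$, $|w|=|v|-1$ or $|w|=|v|$, the vertex $v$ lies below $w$, lies below the preceding sibling of $w$, or is the unique vertex with $v^+=w$. Therefore $\{M>\lambda\}$ has measure at most $3n/\lambda$, and $\int\sqrt M\leq\int_0^\infty\min\{1,3n/t^2\}\,dt=2\sqrt{3n}$.

\medskip
\noindent\emph{Step 2: a good event.} Fix a vertex $w$ which is not a leaf and a step $p\leq n$, and put $j=|w|+1$. Let $\tau$ be the assignment of signs below $w$ which equals $1$ at the children of $w$ and has relative signs $\rho_p$ on $\mathcal D(w)$. For a child $v$ of $w$, $i>j$ and $t\geq p$, define
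\begin{align*}
Y_v(t)&=\sum_{p\leq k\leq t}\e_k\1_{\{v\in V(u_k)\}}\1_{\{\rho_k=\rho_p\text{ on }\mathcal D(w)\}},\\
Z_{v,i}(t)&=\sum_{p\leq k\leq t}\e_k\sum_{v'\text{ below }v,\ |v'|=i}z_{v'}^\tau(x_k).
\end{align*}
Let $\theta_v$ be the sign of $\Gamma_v^\tau(p-1)$, with $\theta_v=1$ if this number is $0$.

Both $\tau$ and the $\theta_v$ are determined by $\e_1,\ldots,\e_{p-1}$, and $V(u_k)$ contains at most one vertex of each level. Hence \eqref{eq:dev} applies to $Z_{v,i}$, to $\sum_vY_v$, to $\sum_v\theta_vY_v$, and to $\sum_{v\in S}\pm Y_v$ for every fixed set $S$ of children and fixed signs.

Put $b=6\log n$. As $w$ and $p$ vary, there are at most $n^3$ sums of the first three kinds. There are at most $n^2(2K)^q$ sums of the last kind with $|S|=q$; for these we use \eqref{eq:dev} with $b+q\log(4K)$ in place of $b$. By the union bound, with probability at least $1-1/n$ we have, for all $w,p,t,v,i$ and $S$,
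\begin{equation}\label{eq:good}
|Z_{v,i}(t)|\leq\sqrt{2bN_{v,i}},\qquad\Big|\sum_vY_v(t)\Big|,\ \Big|\sum_v\theta_vY_v(t)\Big|\leq\sqrt{2bN_{w,j}},
\end{equation}
\[
\sum_{v\in S}|Y_v(t)|\leq\Big(2\big(b+|S|\log(4K)\big)\sum_{v\in S}N_v\Big)^{1/2}.
\]
We work on this event. Split a given $S$ into at most $b$ classes of the form $\{v\in S:2^l\leq N_v<2^{l+1}\}$, discarding the $v$ with $N_v=0$, for which $Y_v=0$. Applying the last bound to each class and then the Cauchy--Schwarz inequality, we get
\begin{equation}\label{eq:S}
\sum_{v\in S}|Y_v(t)|\leq\Lambda\sum_{v\in S}\sqrt{N_v}+2b\sqrt{N_{w,j}},\qquad\Lambda=2\sqrt{\log(4K)}.
\end{equation}

\medskip
\noindent\emph{Step 3: gains on different levels exclude each other.} For $w$ which is not a leaf and $j=|w|+1$, define the error term
\[
\Delta_w=3bK^{-j/2}\sqrt{N_{w,j}}+b\sum_{v\text{ child of }w}\ \sum_{i>j}K^{-i/2}\sqrt{N_{v,i}}.
\]
For leaves put $\Delta_w=0$. We claim that for all $w$, $\sigma$ and $0\leq t\leq n$,
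\begin{equation}\label{eq:claim}
\Gamma_w^\sigma(t)\leq B_w:=\Lambda\int_w\sqrt M+\sum_{w'\text{ at or below }w}\Delta_{w'}.
\end{equation}
For a leaf $w$, the left side is $0$. Suppose that the claim holds for the children $v$ of $w$. If there is no step $k\leq t$ with $\rho_k=r(\sigma)$ on $\mathcal D(w)$, then $\Gamma_w^\sigma(t)=\sum_v\Gamma_v^\sigma(t)\leq B_w$.

Otherwise let $p$ be the first such step, and use the notation of Step 2. At and below a child $v$ we have $\sigma=\sigma_v\tau$, so $\Gamma_v^\sigma=\sigma_v\Gamma_v^\tau$. Hence
\[
\Gamma_w^\sigma(t)=\sum_v\Big(\Gamma_v^\sigma(p-1)+\sigma_v\sum_{i>j}K^{-i/2}Z_{v,i}(t)+K^{-j/2}\frac{\sigma_v+\sigma_w}2Y_v(t)\Big).
\]
Let $S=\{v:\sigma_v\neq\theta_v\}$. The key observation is that $\Gamma_v^\sigma(p-1)=-|\Gamma_v^\tau(p-1)|\leq0$ for $v\in S$, while
\[
\sum_v\frac{\sigma_v+\sigma_w}2Y_v=\frac12\sum_v\theta_vY_v+\frac{\sigma_w}2\sum_vY_v+\sum_{v\in S}\sigma_vY_v.
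\]
The inductive hypothesis for $v\notin S$, together with \eqref{eq:good}, \eqref{eq:S} and $\sqrt{2b}\leq b$, now gives
\[
\Gamma_w^\sigma(t)\leq\sum_{v\notin S}B_v+\Lambda\sum_{v\in S}K^{-j/2}\sqrt{N_v}+\Delta_w.
\]
By the first part of \eqref{eq:M}, this is at most $B_w$, which proves \eqref{eq:claim}.

\medskip
\noindent\emph{Step 4: the errors.} By the Cauchy--Schwarz inequality,
\[
\sum_{|w|=j-1}\Delta_w\leq3bK^{-j/2}\sqrt{K^{j-1}n}+b\sum_{i>j}K^{-i/2}\sqrt{K^jn}\leq5b\sqrt{n/K}.
\]
Since $m\leq\log n$ and $K\geq(\log n)^4$, all the $\Delta_w$ add up to at most $30\sqrt n$. On the good event, \eqref{eq:claim} at the root and \eqref{eq:M} thus give
\[
\sup_\sigma\sum_k\e_kf_\sigma(x_k)\leq2\Lambda\sqrt{3n}+30\sqrt n.
\]
Off this event the supremum is at most $n$, because $|f_\sigma|\leq1$, and so the contribution to the expectation is at most $1$. This proves Lemma \ref{lm:small} and Theorem \ref{thm:main}. \hfill$\square$

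\section{Proof of Theorem \ref{thm:sud}}

Take the $h_k$ from Lemma \ref{lm:pred} and $Q=Q_{f,x,\delta}$ from Lemma \ref{lm:tilt}. The event in the theorem is $A=\{\sum\ell(e_k/\delta)\leq2R/\delta\}$. Markov's inequality gives $Q(A)\geq1/2$. Since $H(Q|P)\leq R/\delta$, inequality \eqref{eq:set} yields $\log(1/P(A))\leq2R/\delta+\log4$. \hfill$\square$

\section{Proof of Theorem \ref{thm:tail}}

In this section $\mathbb P'$ and $\E'$ are conditional on $\A_n$. For a finite sequence of vectors we write $\osc(x_1,\ldots,x_l)=\max_{i\leq j\leq l}\|x_i+\ldots+x_j\|$.

\subsection{Decoupling under a change of measure}

The following lemma is a vector-valued counterpart of the comparison of Laplace transforms in \cite{KW,dlP}.

\begin{lemma}\label{lm:exp}
Let $(\xi_k)$ be a bounded adapted sequence and $B$ a constant. If $\E'\exp\|\sum\xi_k'\|\leq B$ almost surely, then $\E\exp(D^{-1}\|\sum\xi_k\|)\leq B$.
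\end{lemma}
\begin{proof}
Let $W=D^{-1}\|\sum\xi_k\|$, $Z=e^W/\E e^W$ and $Z_k=\E(Z|\A_k)$, and let $Q$ have density $Z$. Denote by $\mu_k$ the conditional law of $\xi_k$ given $\A_{k-1}$. Under $Q$ this law becomes $\nu_k=q_k\mu_k$, where the $\A_{k-1}$-measurable random function $q_k$ is given by $q_k(\xi_k)=\E(Z_k/Z_{k-1}|\A_{k-1},\xi_k)$. Since $\E_Q[q_k(\xi_k)Z_{k-1}/Z_k]=1$, Jensen's inequality gives
\[
\E_QH(\nu_k|\mu_k)=\E_Q\log q_k(\xi_k)\leq\E_Q\log(Z_k/Z_{k-1}).
\]
As $\E_Q\log Z_0\geq0$, we get $\E_Q\sum H(\nu_k|\mu_k)\leq\E_Q\log Z$. Apply the decoupling property under $Q$, and then \eqref{eq:gibbs} to the product measures:
\[
\E_QW\leq\E_Q\int\Big\|\sum x_k\Big\|\,\nu_1(dx_1)\cdots\nu_n(dx_n)\leq\E_Q\log Z+\log B.
\]
Since $\log Z=W-\log\E e^W$, the assertion follows.
\end{proof}

\subsection{The tail bound}

\begin{lemma}\label{lm:osc}
Let $\alpha>0$ and $\p{\osc(X_1',\ldots,X_n')>1}\leq\alpha$. Then for every integer $r\geq1$,
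\[
\p{\max_l\Big\|\sum_{k\leq l}X_k\Big\|>16Dr}\leq19\alpha^{1-2^{-r}}.
\]
\end{lemma}
\begin{proof}
We can assume that $\alpha\leq1/16$. Replace $X_k$ and $X_k'$ by $0$ whenever their norm exceeds $1$. This preserves the hypothesis. By \eqref{eq:max}, it changes the sequence $(X_k)$ with probability at most $2\alpha$.

Let $T_0=0$ and $T_k=\mathbb P'(\osc(X_1',\ldots,X_k')>1)$. The $T_k$ are nondecreasing, $T_k$ is $\A_{k-1}$-measurable, and $\E T_n\leq\alpha$. Put $\delta_j=\alpha^{2^{-j}}$, and let $r'$ be the largest $j\leq r$ with $\delta_j\leq1/4$. Define stopping times $\tau_0=0$ and $\tau_j=\max\{k\leq n:T_k\leq\delta_j\}$ for $1\leq j\leq r'$. By Markov's inequality, $\p{\tau_j<n}\leq\alpha/\delta_j$, and this is trivially true for $j=0$ as well.

Fix $1\leq j\leq r'$, and let $\delta=\delta_j$ and $O=\osc(X_1',\ldots,X_{\tau_j}')$. Given $\A_n$, cut the independent sequence $X_1',\ldots,X_{\tau_j}'$ each time the oscillation of the current piece exceeds $1$. Every piece has oscillation at most $2$, and each further cut occurs with conditional probability at most $\delta$. Hence $\mathbb P'(O>2i)\leq\delta^i$ for $i=0,1,\ldots$. With $\theta=\frac14\log(1/\delta)$ we get
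\[
\E'e^{\theta O}\leq\sum_{i\geq0}e^{\theta(2i+2)}\delta^i=\frac{\delta^{-1/2}}{1-\delta^{1/2}}\leq\delta^{-1}.
\]

Consider the sequence $X_k\1_{\{\tau_{j-1}<k\leq\tau_j\}}$, stopped when the norm of its partial sum first exceeds $16D$. Its decoupled sum has norm at most $O$. Conditioning on $\{\tau_{j-1}<n\}$ does not alter its conditional laws, because its $k$th term vanishes off the event $\{\tau_{j-1}<k\}\in\A_{k-1}$. Apply Lemma \ref{lm:exp}, under this conditional measure, to $\theta$ times the sequence. By Markov's inequality, the level $16D$ is exceeded with probability at most
\[
\p{\tau_{j-1}<n}\,e^{-16\theta}\delta^{-1}\leq\frac{\alpha}{\delta_j^2}\,\delta_j^3=\alpha\delta_j.
\]
Since $\sum_{j\leq r'}\delta_j\leq1$, the probability in the lemma is at most $2\alpha+\alpha+\alpha/\delta_{r'}$. Either $r'=r$ or $\delta_{r'}>1/16$, and in both cases $\alpha/\delta_{r'}\leq16\alpha^{1-2^{-r}}$.
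\end{proof}

Now we apply L\'evy's inequality and then the theorem of Bednorz and Tkocz, both conditionally on $\A_n$. As $\lceil\kappa\rceil\leq2\kappa$, this gives
\[
\p{\osc(X_1',\ldots,X_n')>8\kappa\lambda t}\leq2\,\p{\Big\|\sum X_k'\Big\|>4\kappa\lambda t}\leq64\kappa\,\p{\Big\|\sum Y_k\Big\|>t}.
\]
After rescaling, Lemma \ref{lm:osc} yields the first part of Theorem \ref{thm:tail}.

\subsection{Sharpness}\label{sec:sharp}

We quantify Talagrand's example from \cite{HM}. Let $N$ be a multiple of $2^m$, and divide time into $m$ blocks, the $j$th of length $N2^{-j}$. Call a block \emph{open} if all signs in the earlier blocks equal $1$. Let $X_k=2^j\e_k/N$ if $k$ belongs to block $j$ and this block is open, and $X_k=0$ otherwise. Then $\p{\sum X_k=m}\geq2^{-N}$.

Block $j$ is the last open one with probability at most $2^{-N(1-2^{1-j})}$. In that case $\sum X_k'$ is a Rademacher sum with variance at most $2^{j+1}/N$. By Hoeffding's inequality,
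\[
\alpha:=\p{\Big|\sum X_k'\Big|>4}\leq\sum_{j=1}^m2^{-N(1-2^{1-j})}\cdot2e^{-4N2^{-j}}\leq2m\,2^{-N(1+2^{1-m})}.
\]
Take $t=4$ and $m=\lfloor4R\rfloor+1$, and let $N\to\infty$. The assumed inequality forces $(1-\epsilon)(1+2^{1-m})\leq1$, whence $\epsilon\geq2^{-m}\geq2^{-4R-1}$. This completes the proof of Theorem \ref{thm:tail}.

Finally, take $N=m^22^m$ and let $m\to\infty$. Then $\alpha\geq4^{-N}$, so $\log\log(1/\alpha)=O(m)$, while $\p{\sum X_k\geq m}/\alpha\to\infty$. Hence a dilation of order $\log\log(1/\alpha)$ is necessary. \hfill$\square$

\end{document}
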